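# Martingale and analytic dimensions coincide: a direct proof from the heat kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murugan proved that, under two-sided Gaussian heat kernel bounds, Hino's pointwise index equals the dimension of Cheeger's differentiable structure almost everywhere. We deduce this from two elementary heat semigroup estimates and linear algebra. The same estimates construct the differentiable structure and bound its dimension. The proof uses no Poincaré inequality, intrinsic metric or upper gradients, and it does not assume Cheeger's differentiation theorem.

## 1. Introduction

### Setting and statement

Let $(X,d)$ be a metric space with at least two points whose balls are relatively compact. Let $m$ be a Radon measure with full support, and put $V(x,r)=m(B(x,r))$. Let $(\mathcal E,\mathcal F)$ be a strongly local regular symmetric Dirichlet form on $L^2(X,m)$, with semigroup $P_t$ and energy measures $\Gamma$. We assume that $P_t$ has a kernel such that, for each $t>0$ and almost all $x,y$,

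$$
\frac{c_2}{V(x,\sqrt t)}\,e^{-C_2d(x,y)^2/t}\le p_t(x,y)\le \frac{C_1}{V(x,\sqrt t)}\,e^{-c_1d(x,y)^2/t}. \tag{G}
$$

A $\sigma$-finite Borel measure $\nu$ is *energy-dominant* if $\Gamma(f,f)\ll\nu$ for all $f\in\mathcal F$. It is *minimal* if it is absolutely continuous with respect to every other such measure. For a minimal $\nu$, the *pointwise index* $p_H$ is the $\nu$-a.e. smallest measurable function such that

$$\operatorname{rank}\big(d\Gamma(f_i,f_j)/d\nu\big)_{i,j}\le p_H\quad \nu\text{-a.e.}$$

for every finite tuple $(f_i)$ in $\mathcal F$.

The *martingale dimension* is the least number of finite-energy martingale additive functionals needed to represent all others as sums of stochastic integrals. For every strongly local regular form it equals $\nu\text{-}\operatorname{ess\,sup}p_H$, by Hino [Hi, Theorem 3.4].

For a Lipschitz map $F:X\to\mathbb R^N$, using the Euclidean norm, set

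$$\operatorname{Lip}F(x)=\limsup_{y\to x,\ y\ne x}\frac{|F(y)-F(x)|}{d(x,y)},$$

with value $0$ at isolated points. A *chart of dimension $N$* is a measurable set $U$ with $m(U)>0$ and a Lipschitz map $\phi:X\to\mathbb R^N$ with the following property. For every Lipschitz $f:X\to\mathbb R$ and a.e. $x\in U$, there is a unique $a=\partial_\phi f(x)\in\mathbb R^N$ with $\operatorname{Lip}(f-a\cdot\phi)(x)=0$, and $\partial_\phi f$ is measurable.

A *measurable differentiable structure* is a countable cover of $X$ by charts of uniformly bounded dimension. Its *pointwise dimension* $d_C$ equals $N$ a.e. on each chart of dimension $N$. The *analytic dimension* is $m\text{-}\operatorname{ess\,sup}d_C$.

Finally, put

$$\kappa=\sup_{t>0}\ \operatorname*{ess\,sup}_{x}\ \frac1{2t}\int d(x,y)^2p_t(x,y)\,dm(y).$$

**Theorem.** *Assume* (G). *Then $m$ is a minimal energy-dominant measure and $(X,d,m)$ has a measurable differentiable structure. For every such structure,*

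$$1\le p_H=d_C\le 4C_2\kappa<\infty\qquad m\text{-a.e.}$$

*In particular, the martingale dimension equals the analytic dimension.*

### Previous work

Apart from the explicit bound, this is Proposition 3.1 and Theorem 3.2 of Murugan [Mu1]. His proof combines the following results.

1. The Poincaré inequality follows from (G) [SC, St].
2. The metric $d$ is bi-Lipschitz equivalent to the intrinsic metric. This uses a chain condition [Mu2], a cutoff energy inequality [GHL] and [KM].
3. Lipschitz functions are dense, and their energy densities are comparable to $(\operatorname{Lip}f)^2$ [KZ, Theorem 2.2]. The proof uses Newtonian spaces and Cheeger's theorem that $\operatorname{Lip}f$ is the minimal weak upper gradient.
4. The measure $m$ is minimal energy-dominant [KM].
5. Cheeger's differentiation theorem [Ch] and Keith's construction of charts [Ke].

To my knowledge this is the only existing proof. The 2026 lecture notes [EM2] follow the same route. The papers [EM1, CM] bound the martingale dimension under more general hypotheses, and [Ke, BKO] give other proofs of Cheeger's theorem.

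### What is new

We use none of the results 1–5. Instead we prove two inequalities directly from (G). With $\gamma(f)=d\Gamma(f,f)/dm$ and $F=(f_1,\dots,f_N)$, they are

$$\sum_{i=1}^N\gamma(f_i)\le\kappa\,(\operatorname{Lip}F)^2,\qquad\qquad(\operatorname{Lip}f)^2\le4C_2\,\gamma(f).$$

Two observations make the proof short.

* **The constant in the first inequality is independent of $N$.** The two inequalities therefore bound the trace of an energy matrix by $4C_2\kappa$ times its operator norm. After orthonormalising, this bounds the rank. Finite dimensionality, the main step in Cheeger's theorem, then takes a few lines.
* **The second inequality follows from one application of Gronwall's lemma at a Lebesgue point of $\gamma(f)$.** This replaces the passage through the Poincaré inequality, the intrinsic metric and upper gradients. It also gives the minimality of $m$.

For the standard form on $\mathbb R^n$ we have $C_2=1/4$ and $\kappa=n$. So the second inequality and the dimension bound are both equalities there.

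Several ideas are borrowed. The weighted $L^2$ estimate in Lemma 3 is a local form of the method of Gaffney [Ga] and Davies [Da]. Bounding a dimension by a trace is in the spirit of Li [Li]. The averaging in Lemma 2 is standard. Taking maximal independent tuples as charts follows [Ch, Ke], and testing independence with the energy matrix follows [Mu1].

The only outside inputs are the textbook facts in Section 2 and Hino's theorem quoted above. As in [Mu1], Hino's theorem serves only to pass from $p_H=d_C$ to the last sentence of the Theorem.

## 2. Preliminaries

We write $\mathrm{Lip}_c$ for the compactly supported Lipschitz functions, and $C$ for constants depending only on those in (G).

**Dirichlet forms.** We use two facts from [FOT, Lemma 1.3.4 and §3.2].

**(F1)** Let $k_t=(1-P_t1)/t\ge0$. For $u,v\in L^2$, put

$$\mathcal E^{(t)}(u,v)=\frac{\langle u-P_tu,v\rangle}{t}=\frac1{2t}\iint(u(x)-u(y))(v(x)-v(y))\,p_t(x,y)\,dm\,dm+\int uv\,k_t\,dm .$$

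As $t\downarrow0$, $\mathcal E^{(t)}(u,u)$ increases to $\mathcal E(u,u)$ if $u\in\mathcal F$, and to $\infty$ otherwise.

**(F2)** $\Gamma$ is symmetric, bilinear and nonnegative definite, with $\Gamma(u,v)(X)=\mathcal E(u,v)$. It is continuous from $\mathcal F\times\mathcal F$ to measures with the total variation norm. The space $\mathcal F\cap L^\infty$ is an algebra. For $f,u\in\mathcal F\cap L^\infty$, $g\in\mathcal F\cap C_c$ and $\Phi\in C^1(\mathbb R)$, we have $\Phi(f)u\in\mathcal F$ and

$$\int g\,d\Gamma(f,f)=\mathcal E(f,fg)-\tfrac12\mathcal E(f^2,g),$$

$$d\Gamma(u,\Phi(f)u)=\Phi(f)\,d\Gamma(u,u)+u\,\Phi'(f)\,d\Gamma(u,f).$$

The last formula refers to quasi-continuous versions. We use it only after proving $\Gamma\ll m$, when the choice of version no longer matters.

**Doubling.** We recall the usual argument [SC]. Fix $x$ and $r$. For a.e. $x'\in B(x,r/2)$,

$$1\ge\int_{B(x',3r)}p_{r^2/4}(x',y)\,dm(y)\ge c_2e^{-36C_2}\frac{V(x',3r)}{V(x',r/2)}\ge c_2e^{-36C_2}\frac{V(x,2r)}{V(x,r)}.$$

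So $m$ is doubling, and the Lebesgue differentiation theorem holds [He, Chapter 1]. By iteration there are constants $D,Q$ with

$$V(x,sr)\le Ds^QV(x,r)\qquad(s\ge1). \tag{1}$$

**Tails.** For bounded measurable $h\ge0$, splitting $X$ into annuli gives

$$A_rh(x):=\frac1{V(x,r)}\int e^{-d(x,y)/r}h(y)\,dm(y)\le\sum_{k\ge1}\frac{Dk^Qe^{1-k}}{V(x,kr)}\int_{B(x,kr)}h\,dm. \tag{2}$$

Thus $A_r1\le C$. By dominated convergence in the sum, $A_rh(x)\to0$ as $r\to0$ whenever the averages of $h$ over $B(x,r)$ tend to $0$. The bound $A_r1\le C$ and (G) also give

$$\kappa<\infty,\qquad \int d(x,y)^4p_t(x,y)\,dm(y)\le Ct^2\quad\text{for a.e. }x. \tag{3}$$

## 3. Energy is bounded by slope

**Lemma 1.** *We have $\mathrm{Lip}_c\subset\mathcal F$. For every $N$ and $F=(f_1,\dots,f_N)\in(\mathrm{Lip}_c)^N$,*

$$\sum_i\Gamma(f_i,f_i)\le\kappa\,(\operatorname{Lip}F)^2\,m .$$

*Proof.* First, $\int_S k_t\,dm\to0$ as $t\downarrow0$ for every compact $S$. Indeed, by regularity and truncation there are $[0,1]$-valued $\chi,\psi\in\mathcal F\cap C_c$ with $\chi=1$ on $S$ and $\psi=1$ near $\operatorname{supp}\chi$. Strong locality gives

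$$\int_Sk_t\,dm\le t^{-1}\langle\psi-P_t\psi,\chi\rangle\longrightarrow\mathcal E(\psi,\chi)=0.$$

Let $L$ be the Lipschitz constant of $F$. Let $L_\delta(x)$ be the supremum of $|F(y)-F(x)|/d(x,y)$ over $0<d(x,y)<\delta$, with $\sup\emptyset=0$. Put

$$q_t(x)=\frac1{2t}\int|F(y)-F(x)|^2p_t(x,y)\,dm(y).$$

Then $q_t\le\kappa L^2$ a.e. Splitting the integral at $d(x,y)=\delta$ and using (3) gives $q_t\le\kappa L_\delta^2+CL^2t/\delta^2$ a.e. Letting $t\to0$ along a sequence, and then $\delta\to0$, we obtain

$$\limsup q_t\le\kappa(\operatorname{Lip}F)^2\quad\text{a.e.}$$

Let $S=\operatorname{supp}F$. By the symmetry of $p_t$,

$$\mathcal E^{(t)}(f_i,f_i)\le2\int_Sq_t\,dm+\|f_i\|_\infty^2\int_Sk_t\,dm.$$

This stays bounded as $t\downarrow0$, so $f_i\in\mathcal F$. For $0\le g\in\mathcal F\cap C_c$, expanding (F1) gives

$$\sum_i\Big(\mathcal E^{(t)}(f_i,f_ig)-\tfrac12\mathcal E^{(t)}(f_i^2,g)\Big)=\int g\,q_t\,dm+\tfrac12\int g|F|^2k_t\,dm.$$

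Let $t\to0$. By (F2) and the reverse Fatou lemma,

$$\sum_i\int g\,d\Gamma(f_i,f_i)\le\kappa\int g\,(\operatorname{Lip}F)^2dm.$$

Both measures are finite, and such $g$ are uniformly dense among the nonnegative functions in $C_c$. The lemma follows. ∎

**Lemma 2.** *$\mathrm{Lip}_c$ is dense in $\mathcal F$.*

*Proof.* By regularity it suffices to approximate $u\in\mathcal F\cap C_c$. For $0<r\le1$, put

$$\eta(x,y)=\Big(2-\frac{d(x,y)}r\Big)_+,\qquad W(x)=\int\eta(x,y)\,dm(y),\qquad u_r(x)=\frac1{W(x)}\int\eta(x,y)u(y)\,dm(y).$$

Note that $W(x)\ge V(x,r)$. The function $u_r$ is locally Lipschitz with compact support, so $u_r\in\mathrm{Lip}_c$. As $r\to0$, $u_r\to u$ uniformly and in $L^2$.

Fix $x$ and write $u_r-u(x)=R/W$, where $R(z)=\int\eta(z,y)(u(y)-u(x))\,dm(y)$. With $I=\int_{B(x,3r)}|u-u(x)|\,dm$, we have

$$|R(x)|\le2I,\qquad\operatorname{Lip}R(x)\le I/r,\qquad\operatorname{Lip}W(x)\le V(x,3r)/r.$$

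The quotient rule and (1) give $\operatorname{Lip}u_r(x)\le CI/(rV(x,r))$. By Cauchy–Schwarz, (1) and the lower bound in (G),

$$\operatorname{Lip}u_r(x)^2\le\frac C{r^2}\int(u(y)-u(x))^2p_{r^2}(x,y)\,dm(y)\quad\text{for a.e. }x.$$

Lemma 1 and (F1) now yield $\mathcal E(u_r,u_r)\le C\mathcal E^{(r^2)}(u,u)\le C\mathcal E(u,u)$. Hence $u_r\to u$ weakly in $\mathcal F$. The weak closure of the subspace $\mathrm{Lip}_c$ equals its norm closure. ∎

By Lemmas 1 and 2 and the continuity of $\Gamma$, all energy measures are absolutely continuous with respect to $m$. Write

$$\Gamma(u,v)=\gamma(u,v)\,m,\qquad\gamma(u)=\gamma(u,u),\qquad G_F=\big(\gamma(f_i,f_j)\big)_{i,j}\quad\text{for }F\in\mathcal F^N.$$

The matrix $G_F$ is positive semidefinite a.e., and $F\mapsto G_F$ is continuous from $\mathcal F^N$ to $L^1$.

## 4. Slope is bounded by energy

The idea is as follows. If $\gamma(f)$ is small near $x$, little heat can cross the level sets of $f$ there. The lower bound in (G) forces some heat to cross, so the level sets must be far apart.

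**Lemma 3.** *Let $f\in\mathrm{Lip}_c$, $x\in X$ and $\ell\ge0$. Suppose that the averages of $|\gamma(f)-\ell|$ over $B(x,r)$ tend to $0$ as $r\to0$. Then*

$$\operatorname{Lip}f(x)^2\le4C_2\,\ell.$$

*In particular, $(\operatorname{Lip}f)^2\le4C_2\gamma(f)$ a.e.*

*Proof.* Let $L$ be the Lipschitz constant of $f$, and fix $\lambda>0$. For $r>0$ and $0\le s\le1$, set

$$w=e^{\lambda(f-f(x))/r},\qquad u_s=P_{sr^2}\mathbf 1_{B(x,r)},\qquad J_r(s)=\frac1{V(x,r)}\int w^2u_s^2\,dm.$$

Since $w$ is bounded, $J_r$ is continuous on $[0,1]$ and differentiable for $s>0$. Also $J_r(0)\le e^{2\lambda L}$.

*Upper bound for $J_r(1)$.* By (F2) and completing the square,

$$
\begin{aligned}
V(x,r)J_r'(s)&=-2r^2\mathcal E(u_s,w^2u_s)\\
&=-2\int w^2\big(r^2\gamma(u_s)+2\lambda r\,u_s\gamma(u_s,f)\big)\,dm\\
&\le2\lambda^2\int w^2u_s^2\,\gamma(f)\,dm.
\end{aligned}
$$

We replace $\gamma(f)$ by $\ell$ and estimate the error. Let $\rho=d(x,z)/r$ and $t=sr^2\le r^2$. For $y\in B(x,r)$ we have $d(z,y)^2/t\ge(\rho-1)_+^2$. Hence (G) and (2) give, for a.e. $z$,

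$$u_s(z)\le e^{-c_1(\rho-1)_+^2/2}\,\frac{C_1}{V(z,\sqrt t)}\int e^{-c_1d(z,y)^2/(2t)}\,dm(y)\le Ce^{-c_1(\rho-1)_+^2/2}.$$

As $w(z)\le e^{\lambda L\rho}$, it follows that $w^2u_s^2\le Me^{-\rho}$ a.e., with $M$ independent of $r$ and $s$. Therefore

$$J_r'(s)\le2\lambda^2\ell\,J_r(s)+2\lambda^2M\,A_r\big(|\gamma(f)-\ell|\big)(x).$$

Since $\gamma(f)\le\kappa L^2$, the last term tends to $0$ as $r\to0$, by (2) and the hypothesis. Gronwall's lemma gives

$$\limsup_{r\to0}J_r(1)\le e^{2\lambda^2\ell+2\lambda L}. \tag{4}$$

*Lower bound for $J_r(1)$.* We may assume $\operatorname{Lip}f(x)>0$. Fix $0<a<\operatorname{Lip}f(x)$ and $K\ge1$. After replacing $f$ by $-f$ if necessary, there are points $y\ne x$ arbitrarily close to $x$ with $f(y)-f(x)\ge a\,d(x,y)$. For such a point, take $r=d(x,y)/K$.

Let $H=D(K+2)^Q$. By (1), $V(x,r)\le HV(y,r)$, and $V(z,r)\le HV(x,r)$ for $z\in B(y,r)$. Using the lower bound in (G), we get for a.e. $z\in B(y,r)$

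$$w(z)\ge e^{\lambda(aK-L)},\qquad u_1(z)\ge c_2H^{-1}e^{-C_2(K+2)^2}.$$

Integrating over $B(y,r)$ gives

$$J_r(1)\ge c_2^2H^{-3}e^{2\lambda(aK-L)-2C_2(K+2)^2}. \tag{5}$$

*Comparison.* Let $y\to x$ with $K$ and $\lambda$ fixed. From (4) and (5),

$$\lambda aK\le\lambda^2\ell+C_2(K+2)^2+2\lambda L+\tfrac12\log(H^3/c_2^2).$$

This holds for all $\lambda>0$ and $K\ge1$. Take $\lambda=2C_2K/a$, divide by $K^2$ and let $K\to\infty$. We obtain $2C_2\le4C_2^2\ell/a^2+C_2$, that is, $a^2\le4C_2\ell$. Now let $a\uparrow\operatorname{Lip}f(x)$.

The last assertion of the lemma follows from the Lebesgue differentiation theorem. ∎

## 5. Proof of the Theorem

**Lemma 4.** *Let $F\in(\mathrm{Lip}_c)^N$. For a.e. $x$:*

*(a) $\ker G_F(x)=\{a\in\mathbb R^N:\operatorname{Lip}(a\cdot F)(x)=0\}$;*

*(b) $\operatorname{rank}G_F(x)\le4C_2\kappa$.*

*Proof.* Write $G=G_F(x)$. For a.e. $x$, Lemmas 1 and 3 give

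$$\operatorname{tr}(TGT^{\top})\le\kappa\operatorname{Lip}(TF)(x)^2,\qquad\operatorname{Lip}(a\cdot F)(x)^2\le4C_2\,a^{\top}Ga \tag{6}$$

for all rational $N\times N$ matrices $T$ and all rational vectors $a$. Since $F$ is Lipschitz, each side is continuous in $T$ or $a$. So (6) holds at the same points $x$ for all real $T$ and $a$. Taking $T$ with first row $a^\top$ and all other rows zero proves (a).

For (b), assume $G\neq0$ and choose $T$ so that $TGT^{\top}$ is an orthogonal projection with the same rank as $G$. By compactness there are $y_j\to x$ such that

$$\frac{TF(y_j)-TF(x)}{d(x,y_j)}\longrightarrow\operatorname{Lip}(TF)(x)\,e$$

for some unit vector $e$. Then $\operatorname{Lip}(TF)(x)\le\operatorname{Lip}(e\cdot TF)(x)$, and (6) yields

$$\operatorname{rank}G=\operatorname{tr}(TGT^\top)\le\kappa\operatorname{Lip}(e\cdot TF)(x)^2\le4C_2\kappa\;e^{\top}TGT^{\top}e\le4C_2\kappa.\qquad∎$$

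Let $n$ be the $m$-a.e. smallest measurable function such that $\operatorname{rank}G_F\le n$ a.e. for every finite tuple $F$ in $\mathrm{Lip}_c$. Since $m$ is $\sigma$-finite, this essential supremum exists and equals $\sup_j\operatorname{rank}G_{F_j}$ for countably many such tuples $F_j$. By Lemma 4(b), $n\le4C_2\kappa$ a.e.

**Step 1: $n\ge1$ a.e.** Otherwise $Z=\{n=0\}$ has a density point $x$. The function $f=(1-d(x,\cdot))_+$ satisfies $\gamma(f)\le\kappa\mathbf 1_{X\setminus Z}$ a.e. Lemma 3 with $\ell=0$ gives $\operatorname{Lip}f(x)=0$, so $x$ is isolated.

Then $g=\mathbf 1_{\{x\}}$ lies in $\mathrm{Lip}_c$ and $\operatorname{Lip}g\equiv0$. Thus $\mathcal E(g,g)=0$ by Lemma 1. But $\mathcal E(g,g)\ge\mathcal E^{(t)}(g,g)>0$, because $p_t>0$ a.e. and both $\{x\}$ and its complement have positive measure. This is a contradiction.

**Step 2: $m$ is minimal and $p_H=n$.** We already know that $m$ is energy-dominant. Suppose that $\nu$ is energy-dominant and $\nu(A)=0$. Then every $G_F$ vanishes $m$-a.e. on $A$, so $n=0$ a.e. on $A$. By Step 1, $m(A)=0$. Hence $m$ is minimal.

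Clearly $n\le p_H$. Conversely, let $F\in\mathcal F^N$. By Lemma 2, $G_F$ is an a.e. limit of a sequence of energy matrices of tuples in $\mathrm{Lip}_c$. Rank is lower semicontinuous, so $\operatorname{rank}G_F\le n$ a.e. Thus $p_H=n$ a.e.

**Step 3: $n=N$ a.e. on every chart $(U,\phi)$ of dimension $N$.** It suffices to work on $U\cap B$ for a ball $B$. After multiplying $\phi$ by a Lipschitz cutoff equal to $1$ on $B$, we may assume $\phi\in(\mathrm{Lip}_c)^N$. The statements below hold for a.e. $x\in U\cap B$.

Uniqueness of the derivative of the zero function says that $\operatorname{Lip}(a\cdot\phi)(x)\ne0$ for all $a\ne0$. By Lemma 4(a), $G_\phi(x)$ is invertible. So $n(x)\ge N$.

Now let $F=(f_1,\dots,f_k)$ be one of the tuples $F_j$. If $\sum_ia_i\,\partial_\phi f_i(x)=0$, then $\operatorname{Lip}(a\cdot F)(x)=0$, and so $a\in\ker G_F(x)$ by Lemma 4(a). These vectors $a$ form a subspace of codimension at most $N$. Hence $\operatorname{rank}G_F(x)\le N$, and $n(x)\le N$.

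**Step 4: charts exist.** For each subtuple $\phi=(\phi_1,\dots,\phi_N)$ of some $F_j$, with $1\le N\le4C_2\kappa$, put

$$U_\phi=\{x:\ n(x)=N,\ \det G_\phi(x)>0\}.$$

A positive semidefinite matrix of rank $N$ has an invertible principal $N\times N$ submatrix. So, by Step 1, these countably many sets cover $X$ up to a null set.

Let $f\in\mathrm{Lip}_c$. For a.e. $x\in U_\phi$, the $(N+1)\times(N+1)$ matrix $G_{(\phi,f)}(x)$ has rank at most $n(x)=N$ and contains the invertible block $G_\phi(x)$. Its kernel is therefore a line containing exactly one vector of the form $(-a,1)$, given by

$$a=G_\phi(x)^{-1}\big(\gamma(\phi_i,f)(x)\big)_{i=1}^N.$$

By Lemma 4(a), this is the unique $a$ with $\operatorname{Lip}(f-a\cdot\phi)(x)=0$. The formula shows that it is measurable in $x$. On any given ball, an arbitrary Lipschitz function agrees with a function in $\mathrm{Lip}_c$, so the conclusion extends to all Lipschitz functions.

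Thus $(U_\phi,\phi)$ is a chart whenever $m(U_\phi)>0$. Adding the uncovered null set to one of these charts gives a measurable differentiable structure.

**Conclusion.** By Steps 1–3, every measurable differentiable structure satisfies $1\le p_H=n=d_C\le4C_2\kappa$ a.e. Taking essential suprema and applying [Hi, Theorem 3.4] shows that the martingale dimension equals the analytic dimension. ∎
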